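\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\e{\mathbf{e}}
\newcommand\p{\mathbf{p}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A gap theorem for Pontryagin classes]{A gap theorem for the Pontryagin classes of cohomology complex projective spaces with torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrie conjectured that a homotopy $\C P^n$ with a circle action has the Pontryagin classes of $\C P^n$. We prove this for effective actions of tori of rank at least two, in every dimension, whenever $p_1=bx^2$ with $b>\frac56(n+1)$. In that case the isotropy representations differ from those of a linear action by a single virtual representation. The theorem is equivariant, so the weights at one fixed point can force the same conclusion. We also treat $Pin(2)$-actions with a fixed point. The proof extends an elliptic characteristic class to a theta function on a product of elliptic curves, and factors this function by means of a Hecke relation.
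\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
Guillemin, Ginzburg and Karshon \cite[Appendix H]{GGK} conjectured, and L\"u and Wang \cite{LW} proved, that equivariant cohomology Chern numbers are complete invariants of unitary bordism for torus actions. Once characteristic classes are known to classify, one wants to know which values they take.

\begin{ques}
If the cohomology ring of a closed manifold is prescribed, how far does a torus action restrict its characteristic classes?
\end{ques}

The classical test case is a \emph{cohomology $\C P^n$}, that is, a closed smooth manifold $M$ with $H^*(M;\Z)=\Z[x]/(x^{n+1})$ and $\deg x=2$. Call $M$ \emph{standard} if $p(M)=(1+x^2)^{n+1}$. For each $n\geq3$, surgery theory gives infinitely many homotopy $\C P^n$'s with distinct Pontryagin classes.

\begin{conj}[Petrie \cite{Pe1}]\label{petrie}
A homotopy $\C P^n$ with a nontrivial smooth circle action is standard.
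\end{conj}

The conjecture holds for $n\leq4$ (Dejter \cite{Dej}, James \cite{Ja}) and for actions with at most four fixed components (see Masuda \cite{Ma}). Hattori \cite{Ha} proved it for actions preserving a stably complex structure with $c_1=(n+1)x$. For effective actions of a torus of rank $r$, it was proved by Petrie \cite{Pe2} when $r=n$, and by Dessai and Wilking \cite{DWk} when $2n<8r-4$.

The work closest to ours uses elliptic genera. Following Dessai, call a $Pin(2)$-action \emph{nice} if it has finite kernel and is trivial on cohomology.

\begin{thm}[Dessai \cite{De1,De2}]\label{dessai}
Let $M$ be a cohomology $\C P^n$ with $p_1(M)=bx^2$ and a nice $Pin(2)$-action with a fixed point. Then $-n<b\leq n+1$, and $M$ is standard if $b=n+1$.
\end{thm}

Since $b\equiv n+1\pmod{24}$, this settles such actions for $n<12$. Dessai and Wiemeler \cite[Theorem 7.6]{DWm} proved the conjecture for $n<12$ and tori of rank two. The vanishing argument behind Theorem~\ref{dessai} determines the Pontryagin classes only at the endpoint $b=n+1$.

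\subsection{Main results}
Let $M$ be a cohomology $\C P^n$ with $n\geq2$, and put $N=n+1$. Let a torus $T$ of rank $r\geq1$ act smoothly on $M$ with finite kernel. Lift the action to the line bundle $L$ with $c_1(L)=x$ (see \cite{HY}), and write $x$ also for $c_1^T(L)$.

Let $F_j$ be the fixed components, with $\dim F_j=2(m_j-1)$, and let $a_j$ be the weight of $L$ over $F_j$. We regard weights as linear forms in $t\in\R^r$. The bundle
\[
V=\bigoplus_j (L\otimes\C_{-a_j})^{\oplus m_j}
\]
is, for a linear action on $\C P^n$, stably the tangent bundle. Classes in $H^4_T(M)$ are quadratic forms in $(x,t)\in\R^{r+1}$. We compare two of them:
\[
\p=p_1^T(M),\qquad Q=p_1^T(V)=\sum_j m_j\,(x-a_j(t))^2 .
\]
Inequalities between forms are meant pointwise.

\begin{thm}\label{main}
Suppose that $r\geq2$ or, more generally, that $\p$ is positive definite on some two-dimensional subspace. Then $\p\leq Q$, and exactly one of the following holds.
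\begin{enumerate}
\item[(i)] The class $\ch_T(V\otimes_\R\C)-\ch_T(TM\otimes_\R\C)$ is pulled back from $BT$. In particular, $M$ is standard, and the virtual real representation $V_y-T_yM$ is the same at all fixed points $y$.
\item[(ii)] $\p\leq\frac56\,Q$.
\end{enumerate}
\end{thm}

The virtual representation in (i) is needed to allow for exotic actions such as Petrie's on $\C P^3$ \cite{Pe1}. Evaluating (ii) at $(x,t)=(1,0)$ replaces the endpoint in Theorem~\ref{dessai} by a range that grows linearly with the dimension.

\begin{coro}\label{gap}
Let $M$ be a cohomology $\C P^n$ with $p_1(M)=bx^2$. Suppose that $M$ has an effective action of a two-torus, or a nice $Pin(2)$-action with a fixed point. If $b>\frac56(n+1)$, then $M$ is standard.
\end{coro}

Evaluating (ii) at other vectors gives criteria that involve one fixed point and make no assumption on $p_1(M)$.

\begin{coro}\label{onepoint}
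Let $r\geq2$, let $w_1,\dots,w_k$ be the normal weights of one component $F_i$, and let $\xi\in\R^r$. Put $h_j=(a_j-a_i)(\xi)$. Then $M$ is standard if
\[
\sum_{s=1}^k w_s(\xi)^2>\frac56\sum_{j\neq i}m_jh_j^2 .
\]
This inequality holds whenever $\bigl(\prod_{j\neq i}h_j^{2m_j}\bigr)^{1/k}>\frac5{6k}\sum_{j\neq i}m_jh_j^2$.
\end{coro}

\begin{coro}\label{lines}
Let $r\geq2$ and suppose that $M$ is not standard. Then, for every $i$ and $\xi$, at least one sixth of $\sum_{j\neq i} m_jh_j^2$ comes from the lines through $a_i$ that contain four or more of the points $a_j$. Consequently, a cohomology $\C P^n$ is standard if a two-torus acts effectively on it with at most nine fixed components.
\end{coro}

These results fall short of Conjecture~\ref{petrie}, even for two-tori, because we do not exclude alternative (ii) in general.

The proof has two steps. The first extends the quotient of the Witten classes of $V$ and $TM$ to a theta function $\Psi$. It adapts the pole cancellation arguments of Bott and Taubes \cite{BT} and Liu \cite{Liu}; compare also Rosu \cite{Ro}. The role of rank two here parallels Wiemeler's vanishing theorem \cite{Wi}. The second step shows that, unless (ii) holds, $\Psi$ satisfies a multiplicative Hecke relation and is therefore a theta quotient in the sense of \cite{GSZ}. Relations of this kind were used by Heim and Murase \cite{HM} to characterize Borcherds products.

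Section~\ref{prelim} collects the facts on fixed points, indices and theta functions that we need. Section~\ref{proof} proves Theorem~\ref{main} and its corollaries, and ends with the case of $Pin(2)$.

\section{Preliminaries}\label{prelim}

\subsection{Fixed point data}
Each $F_j$ is a cohomology $\C P^{m_j-1}$ whose cohomology is generated by the restriction of $x$. The weights $a_j$ are distinct, and $\sum m_j=N$; see \cite[Chapter VII]{Br} and \cite{Pe1}. There are at least two components, since the action is nontrivial. Put
\[
u_j=x-a_j(t),\qquad P=\prod_j u_j^{m_j}.
\]
By the Leray--Hirsch theorem,
\[
H_T^*(M)=H^*(BT)[x]/(P),\qquad H_T^*(F_j)=H^*(BT)[u_j]/(u_j^{m_j}),
\]
and restriction to the fixed set is injective. Orient $M$ by $\int_Mx^n=1$. Checking on $1,x,\dots,x^n$ gives
\begin{equation}\label{res}
\int_M\varphi=\sum_j\Res_{x=a_j}\frac{\varphi\,dx}{P}.
\end{equation}

The Gysin image of $1\in H_T^0(F_j)$ has degree $2(N-m_j)$ and vanishes on the other components. It is therefore an integer multiple of $\prod_{l\neq j}u_l^{m_l}$, and pairing with $x^{m_j-1}$ shows that the integer is $\pm1$. If $y_s+w_s(t)$ are the equivariant Chern roots of the normal bundle of $F_j$, it follows that
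\begin{equation}\label{euler}
\prod_s\bigl(y_s+w_s(t)\bigr)=\pm\prod_{l\neq j}u_l^{m_l}\pmod{u_j^{m_j}}.
\end{equation}
Moreover,
\begin{equation}\label{pj}
\p=p_1(F_j)+\sum_s\bigl(y_s+w_s(t)\bigr)^2\pmod{u_j^{m_j}}.
\end{equation}
On the subspace $u_j=0$ this gives $\p=\sum_s w_s(t)^2$, which is positive definite because the kernel is finite. So the hypothesis on $\p$ in Theorem~\ref{main} is automatic when $r\geq2$.

Put
\[
D=Q-\p.
\]
Wu's formula gives $w_2(M)\equiv Nx$, so $b\equiv N\pmod2$. Our statements are unaffected if the action is composed with the fourth power map of $T$, and we do this once and for all. Then all $a_j$ and $w_s$ are divisible by $2$, and the bilinear form associated with $D$ takes even values on $\Z^{r+1}$. We use the same letter for a quadratic form and its bilinear form.

Let $(x,t)$ now range over $\C^{r+1}$, and let $H_j=\{u_j=0\}$. A \emph{jet along $H_j$} is a polynomial in $u_j$, taken modulo $u_j^{m_j}$, whose coefficients are meromorphic in $t$ and possibly in further parameters. Jets along translates of $H_j$ are defined in the same way. For an even entire function $f$ with $f(0)=1$, define the jet
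\[
[f]_j=\frac{\prod_l f(u_l)^{m_l}}{f(TF_j)\,\prod_s f\bigl(y_s+w_s(t)\bigr)},
\]
where $f(TF_j)$ is the multiplicative Pontryagin class associated with $f$. This is the restriction to $F_j$ of the equivariant class $f(V)/f(TM)$.

Jets along finitely many distinct hyperplanes of this kind have a unique \emph{interpolant}: a polynomial in $x$ with meromorphic coefficients, of degree less than the sum of the multiplicities, having these jets. Suppose that the hyperplanes pass through a common point. By Weierstrass division, the jets come from a holomorphic germ at that point if and only if the interpolant is holomorphic there.

\subsection{Indices of twisted Dirac operators}
Write $\e(u)=e^{2\pi iu}$ and $s(u)=\sin(\pi u)/\pi u$. From now on Chern characters are formed with $\e$ in place of the exponential. The representation ring $R(T)$ is then the ring of integral Laurent polynomials in the $\e(w)$. The next two lemmas are essentially due to Petrie \cite{Pe1}.

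\begin{lem}\label{K}
For every $E\in K_T(M)$ there is a polynomial $R_E\in R(T)[X]$ of degree less than $N$ such that $R_E(\e(x))$ has the jet $[s]_j\cdot\ch(E)|_{F_j}$ along $H_j$ for every $j$.
\end{lem}

\begin{proof}
Since $w_2(M)\equiv Nx$, there is a $Spin^c$-structure with determinant bundle $\det V$. The action lifts to it, because it factors through the squaring map of $T$.

Let $R_E$ be the polynomial in $X=\e(x)$ of degree less than $N$, with meromorphic coefficients, that has the stated jets. Put $\Pi(X)=\prod_l(X-\e(a_l))^{m_l}$. The equivariant index theorem and \eqref{res} give
\[
\ind_T(E\otimes L^k)=\sum_j\Res_{X=\e(a_j)}\frac{R_E(X)\,X^{k+N-1}\,dX}{\Pi(X)} .
\]
The left side lies in $R(T)$. As $\Pi$ is monic, the residue pairing has an invertible matrix over $R(T)$ in the basis $1,X,\dots,X^{N-1}$. Taking $k=1-N,\dots,0$ shows that $R_E$ has coefficients in $R(T)$.
\end{proof}

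Let $\psi_j(t)$ be the constant term of $[s]_j$, that is, its value at $u_j=0$. By \eqref{euler} and Lemma~\ref{K},
\begin{equation}\label{psi}
\psi_j=\pm\frac{\prod_{l\neq j}\sin^{m_l}\pi(a_j-a_l)}{\prod_s\sin\pi w_s}=R_1(\e(a_j))\in R(T),\qquad \psi_j(0)=1 .
\end{equation}

Fix a primitive weight $\nu$. For $k\geq1$, let $\epsilon_j(k)$ be the number of occurrences of $\pm k\nu$ among the differences $a_l-a_j$, counted with multiplicity $m_l$, minus its number of occurrences among the $w_s$. Put $n_j(d)=\sum_{d\mid k}\epsilon_j(k)$. This is the exponent of the cyclotomic factor $\Phi_d(\e(\nu))$ in $\psi_j$. We call the line $a_j+\R\nu$ \emph{linear at $a_j$} if $\epsilon_j=0$.

\begin{lem}\label{three}
If a line contains at most three of the points $a_j$, then it is linear at each of them.
\end{lem}

\begin{proof}
By \eqref{psi} we have $n_j(d)\geq0$, with equality if $d$ is $1$ or a prime power. Hence
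\begin{equation}\label{prod}
\sum_k\epsilon_j(k)=0,\qquad \prod_k k^{\epsilon_j(k)}=1 .
\end{equation}
So, if $\epsilon_j\neq0$, the integers $k$ with $\epsilon_j(k)<0$ cannot all be smaller than those with $\epsilon_j(k)>0$.

Since $n_j(k)\geq0$, every $k$ with $\epsilon_j(k)<0$ has a proper multiple $k'$ with $\epsilon_j(k')>0$. It follows that $\epsilon_j=0$ whenever the distances from $a_j$ to the other points of the line are within a factor $2$ of each other. This settles lines with two points.

Now let there be three points, at positions $0$, $\alpha$, $\alpha+\beta$ in units of $\nu$, with $0<\alpha\leq\beta$. The line is linear at the last point. Let $a_j$ be one of the other two, and suppose that $n_j(d)>0$. Then $d\nu$ divides $a_l-a_j$ for some $l\neq j$. By \eqref{psi}, $\psi_j=\psi_l$ on the zero set of $\Phi_d(\e(\nu))$, so $n_l(d)>0$. Thus $a_l$ is not the last point, and $d\mid\alpha$.

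By M\"obius inversion, $\epsilon_j$ is supported on the divisors of $\alpha$. It can be positive only at a distance from $a_j$ to another point, hence only at $\alpha$. So $\epsilon_j=0$ by \eqref{prod}.
\end{proof}

\subsection{Theta functions}
Let $\Lambda\subset\C$ be a lattice, with Weierstrass function $\sigma$ and quasi-period map $\eta$. We have
\[
\sigma(u+\omega)=\pm e^{\eta(\omega)(u+\omega/2)}\sigma(u)\qquad(\omega\in\Lambda),
\]
with the plus sign if $\omega\in2\Lambda$. Put $S(u;\Lambda)=\sigma(u;\Lambda)/u$. Then
\begin{equation}\label{logS}
\log S(u;\Lambda)=-\sum_{k\geq4\text{ even}}G_k(\Lambda)\frac{u^k}{k},\qquad G_k(\Lambda)=\sum_{\omega\in\Lambda\setminus0}\omega^{-k}.
\end{equation}
For $\Lambda=\Z+\Z\tau$, write $q=\e(\tau)$ and $\eta_1=\eta(1)$. Then
\begin{equation}\label{Sstar}
S^*(u):=e^{-\eta_1u^2/2}S(u)=s(u)\prod_{k\geq1}\frac{(1-q^k\e(u))(1-q^k\e(-u))}{(1-q^k)^2}.
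\end{equation}

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the lattices that contain $\Lambda$ with index two. As multisets, $\Lambda_1\sqcup\Lambda_2\sqcup\Lambda_3=\frac12\Lambda\sqcup\Lambda\sqcup\Lambda$. The Weierstrass product therefore gives
\begin{equation}\label{heckeS}
\prod_{a=1}^3S(u;\Lambda_a)=S(u;\tfrac12\Lambda)\,S(u;\Lambda)^2 .
\end{equation}
Consequently $\sum_a\eta_{\Lambda_a}=\eta_{\Lambda/2}+2\eta_\Lambda$ on $\Lambda$.

Consider the abelian variety $A_\Lambda=\C^{r+1}/\Lambda^{r+1}$. A line bundle on it has \emph{type} $B$, where $B$ is a real quadratic form, if its Hermitian form is $\pi B(v,\bar v')/\operatorname{area}(\C/\Lambda)$. For an integral linear form $u$, the function $\sigma(u(v))$ is a section of a bundle of type $u^2$. We use the following vanishing theorem \cite[\S3.4]{BL}.

\begin{thm}[Mumford--Kempf]\label{MK}
If a line bundle on $A_\Lambda$ has a type with $k$ negative eigenvalues, then its cohomology vanishes in degrees less than $k$.
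\end{thm}

Since the bilinear form $D$ is even-valued, Legendre's relation shows that
\[
J(\lambda,v)=\exp D\bigl(\eta(\lambda),v+\lambda/2\bigr),\qquad \lambda\in\Lambda^{r+1},\ v\in\C^{r+1},
\]
is a factor of automorphy. It defines a line bundle $\mathcal L$ of type $D$. The function
\[
\Theta=\prod_j\sigma(u_j)^{m_j}
\]
is a section of a bundle of type $Q$. Let $\mathcal C$ be its divisor. On $\C^{r+1}$ it consists of the translates of the $H_j$, with multiplicities $m_j$.

\section{Proof of the main theorem and $Pin(2)$-actions}\label{proof}

Throughout this section, $\p$ satisfies the hypothesis of Theorem~\ref{main}.

\subsection{Extension to a theta function}
We first spread the jets $[S]_j$ over the whole of $\mathcal C$.

\begin{lem}\label{quasi}
If $\lambda\in\Lambda^{r+1}\cap H_j$, then $[S]_j(v+\lambda)=J(\lambda,v)[S]_j(v)$.
\end{lem}

\begin{proof}
By \eqref{euler},
\[
[S]_j=\pm\frac{S(u_j)^{m_j}}{S(TF_j)}\cdot\frac{\prod_{l\neq j}\sigma(u_l)^{m_l}}{\prod_s\sigma(y_s+w_s(t))}.
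\]
Write $\lambda=(a_j(\mu),\mu)$. Translation by $\lambda$ fixes $u_j$ and the $y_s$, and moves every argument in the second fraction by an element of $2\Lambda$. The numerator of that fraction is multiplied by $\exp Q(\eta(\lambda),v+\lambda/2)$, and its denominator by
\[
\exp\sum_s w_s(\eta(\mu))\bigl(y_s+w_s(t+\mu/2)\bigr).
\]
Differentiating \eqref{pj} in $t$, with $u_j$ fixed, identifies the last sum with $\p(\eta(\lambda),v+\lambda/2)$.
\end{proof}

Thus $J$ transports the jets $[S]_j$ to well-defined jets along all components of $\mathcal C$. We call them the \emph{prescribed jets}. They depend only on $\Lambda$, and are invariant under $(v,\Lambda)\mapsto(cv,c\Lambda)$ for $c\in\C^*$. Now let $\Lambda=\Z+\Z\tau$, with $\tau$ varying in the upper half-plane $\mathfrak H$.

\begin{lem}\label{local}
Near each point of $\C^{r+1}\times\mathfrak H$, the prescribed jets are those of a holomorphic function.
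\end{lem}

\begin{proof}
We begin with points at which $v$ is real. The components of $\mathcal C$ through such a point are integer translates of the $H_j$. For $\lambda\in\Z^{r+1}$ we have
\[
J(\lambda,v)=e^{\eta_1(D(v+\lambda)-D(v))/2}.
\]
So, after multiplication by $e^{-\eta_1D/2}$, the prescribed jets become the periodic translates of $[S^*]_j$.

By \eqref{Sstar}, $[S^*]_j=[s]_j\cdot\ch(E_q)|_{F_j}$ for a series $E_q\in K_T(M)[[q]]$ built from $V$ and $TM$. Consider the polynomial in $X=\e(x)$ of degree less than $N$ that has these jets. After multiplication by a nonzero function of $t$ independent of $q$, its coefficients are holomorphic near $\R^r\times\{|q|<1\}$. By Lemma~\ref{K}, each of their Taylor coefficients in $q$ is divisible by that function. Hence the polynomial itself is holomorphic there, which proves the claim at real points.

At an arbitrary point, form the interpolant of the prescribed jets on the components through it. Its poles can lie only on hypersurfaces
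\[
Z=\{\nu(t)=\omega/d\},\qquad \nu\text{ a primitive weight},\quad \omega\in\Z+\Z\tau,\quad d\geq1 .
\]
By Hartogs' theorem it is enough to show that there is no pole at a generic point of each $Z$.

Over such a point the components fall into groups that meet each other along $Z$, and different groups have different values of $x$. By the Chinese remainder theorem we may treat one group at a time. The interpolant of a group is meromorphic on $\C^r\times\mathfrak H$, and $Z$ is irreducible. So it suffices to show that it is holomorphic near a single point of $Z$.

Change the basis of $\Lambda$ so that $\omega$ is a multiple of the first basis vector, and rescale so that this vector is $1$. Then $Z$ contains a point with $t$ real. After a lattice translation in $x$, the group passes through a real point over it. This is the case already treated.
\end{proof}

\begin{prop}\label{extension}
For each lattice $\Lambda$ there is a unique entire function $\Psi(v;\Lambda)$ with
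\[
\Psi(v+\lambda;\Lambda)=J(\lambda,v)\Psi(v;\Lambda)\qquad(\lambda\in\Lambda^{r+1})
\]
whose jet along $H_j$ is $[S]_j$ for every $j$. It is holomorphic in $(v,\tau)$ when $\Lambda=\Z+\Z\tau$, and satisfies
\[
\Psi(cv;c\Lambda)=\Psi(v;\Lambda),\qquad\Psi(0;\Lambda)=1 .
\]
Moreover, $D\geq0$.
\end{prop}

\begin{proof}
Let $\mathcal A\to\mathfrak H$ be the family of the varieties $A_{\Z+\Z\tau}$. The local functions of Lemma~\ref{local} are unique modulo $\Theta$, so they define a section of $\mathcal L|_{\mathcal C}$ on $\mathcal A$.

On each fibre, $\mathcal L(-\mathcal C)$ has type $D-Q=-\p$, which has at least two negative eigenvalues. By Theorem~\ref{MK}, its $H^0$ and $H^1$ vanish on every fibre. Its direct images in degrees $0$ and $1$ therefore vanish, and so does $H^1(\mathcal A,\mathcal L(-\mathcal C))$. The section thus extends to $\mathcal A$, and the extension is unique on each fibre.

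Uniqueness shows that $\Psi$ depends only on the lattice and is homogeneous. Its value at $0$ is that of $[S]_j$, namely $1$. Finally, $\mathcal L$ has a nonzero section, so $D\geq0$ by Theorem~\ref{MK}.
\end{proof}

\subsection{The Hecke relation}
Alternative (ii) of Theorem~\ref{main} says that $6D\geq Q$. In this subsection we assume that it fails:
\begin{equation}\label{small}
6D(v_0)<Q(v_0)\quad\text{for some }v_0\in\R^{r+1}.
\end{equation}

\begin{lem}\label{hecke}
We have $\prod_{a=1}^3\Psi(v;\Lambda_a)=\Psi(v;\frac12\Lambda)\,\Psi(v;\Lambda)^2$.
\end{lem}

\begin{proof}
By the relation between quasi-periods that follows \eqref{heckeS}, the two sides have the same factor of automorphy for $\Lambda^{r+1}$. It has type $6D$, since each $\Psi(\,\cdot\,;\Lambda_a)$ has type $2D$ on $A_\Lambda$.

By \eqref{heckeS}, the two sides have the same jet along each $H_j$, and hence along each translate of $H_j$ by $\Lambda^{r+1}$. Their difference is therefore $\Theta$ times a holomorphic section of a bundle of type $6D-Q$. This section is zero by \eqref{small} and Theorem~\ref{MK}.
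\end{proof}

\begin{lem}\label{eis}
There are homogeneous polynomials $P_k(v)$ of degree $k$, independent of $\Lambda$, such that near $v=0$
\[
\log\Psi(v;\Lambda)=-\sum_{k\geq4\text{ even}}G_k(\Lambda)\frac{P_k(v)}k .
\]
\end{lem}

\begin{proof}
Homogeneity with $c=-1$ shows that $\Psi$ is even. Let $f$ be the coefficient in $\log\Psi$ of a monomial of even degree $k\geq2$. Then $f(c\Lambda)=c^{-k}f(\Lambda)$, and $f(\tau)=f(\Z+\Z\tau)$ is holomorphic on $\mathfrak H$. Lemma~\ref{hecke} gives
\begin{equation}\label{T2}
f\Bigl(\frac\tau2\Bigr)+f\Bigl(\frac{\tau+1}2\Bigr)+2^kf(2\tau)=(2^k+2)f(\tau).
\end{equation}
Write $f=\sum_{l\in\Z}c_lq^l$ on $0<|q|<1$, and put $c_{l/2}=0$ for odd $l$. Then \eqref{T2} reads $2c_{2l}+2^kc_{l/2}=(2^k+2)c_l$. By induction,
\begin{equation}\label{rec}
c_{2^hl}=\bigl(1+2^{k-1}+\dots+2^{h(k-1)}\bigr)c_l\qquad(l\text{ odd},\ h\geq0).
\end{equation}
Convergence forces $c_l\to0$ as $l\to-\infty$. So \eqref{rec} gives $c_l=0$ for $l<0$, and $f$ is a modular form of weight $k$ for $SL_2(\Z)$. If $k=2$, then $f=0$.

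For $k\geq4$, the series $G_k$ also satisfies \eqref{T2}, by \eqref{logS} and \eqref{heckeS}. Subtracting a multiple of it from $f$ leaves a cusp form that satisfies \eqref{rec}. The coefficients of a cusp form are $O(l^{k/2})$ by Hecke's bound \cite[Chapter VII]{Se}. Since $k-1>k/2$, they all vanish.
\end{proof}

\begin{prop}\label{factor}
There are finitely many nonzero integral linear forms $\mu$ on $\C^{r+1}$, distinct up to sign, and complex numbers $c_\mu$, such that near $v=0$
\[
\Psi(v;\Lambda)=\prod_\mu S(\mu(v);\Lambda)^{c_\mu},\qquad\text{and}\qquad D=\sum_\mu c_\mu\mu^2 .
\]
\end{prop}

\begin{proof}
For $\Lambda=\Z+\Z\tau$, put $\Psi^*=e^{-\eta_1D/2}\Psi$. This function is periodic under $v\mapsto v+\Z^{r+1}$ and under $\tau\mapsto\tau+1$, so it has an expansion
\[
\Psi^*=\sum_{l\in\Z}q^l\phi_l(v),\qquad\phi_l(v)=\sum_\mu c(l,\mu)\,\e(\mu(v)).
\]
By Lemma~\ref{eis}, the Taylor coefficients of $\Psi^*$ at $v=0$ are polynomials in $\eta_1$ and the $G_k$. Hence $\phi_l=0$ for $l<0$, and $\phi_0(0)=1$.

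For $\lambda\in\Z^{r+1}$, Legendre's relation gives
\[
\Psi^*(v+\tau\lambda)=q^{-D(\lambda)/2}\,\e(-D(\lambda,v))\,\Psi^*(v).
\]
Comparing coefficients, we see that $c(l,\mu)\neq0$ implies $l+\mu(\lambda)+D(\lambda)/2\geq0$ for all $\lambda$. This bounds $\mu$ in terms of $l$. So each $\phi_l$ is a Laurent polynomial on the torus $\mathbb T=\C^{r+1}/\Z^{r+1}$.

Put $P_2=D$, and consider the formal power series
\[
W(v)=2\sum_{k\geq2\text{ even}}\frac{(2\pi i)^k}{k!}P_k(v).
\]
By \eqref{logS} and Lemma~\ref{eis}, $\log\Psi^*$ arises from $\log S^*(u)$ by the linear substitution $u^k\mapsto P_k(v)$. By \eqref{Sstar}, for $l\geq1$ the coefficient of $q^l$ in $\log\Psi^*$ is therefore
\[
-\sum_{d\mid l}\frac{W(dv)}{d} .
\]
On the other hand, each of these coefficients lies in $\C[\mathbb T][\phi_0^{-1}]$. Taking $l=1$ shows that $W$ is a rational function on $\mathbb T$, regular where $\phi_0\neq0$. Taking $l=d$ prime shows that $W(dv)$ is also regular there.

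Suppose that $W$ is not regular at some point. Then $W(dv)$ is not regular at any of its preimages under multiplication by $d$. So $\phi_0$ vanishes on a whole coset of the $d$-torsion subgroup of $\mathbb T$, for every prime $d$. This is impossible for large $d$, as $\phi_0$ is a nonzero Laurent polynomial.

Thus $W$ is an even Laurent polynomial with $W(0)=0$, say
\[
W=\sum_\mu c_\mu\bigl(\e(\mu)+\e(-\mu)-2\bigr).
\]
Then $P_k=\sum_\mu c_\mu\mu^k$ for all even $k\geq2$. The proposition follows from \eqref{logS} and Lemma~\ref{eis}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The inequality $\p\leq Q$ is part of Proposition~\ref{extension}. If (i) holds, then $\p(1,0)=Q(1,0)=N$, so (ii) fails. Conversely, assume that (ii) fails, so that Proposition~\ref{factor} applies. We claim that no form $\mu$ with $c_\mu\neq0$ involves $x$.

Suppose otherwise. Choose a primitive form
\[
\mu_0=\alpha x+\beta(t),\qquad\alpha\in\Z\setminus0,
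\]
and a maximal $k\geq1$ such that $c_{\pm k\mu_0}\neq0$. The identity
\[
d\log\Psi=\sum_\mu c_\mu\,d\log S(\mu)
\]
holds on all of $\C^{r+1}$ by analytic continuation. Let $h\geq1$ be prime to $k$. By the maximality of $k$, only the term $\pm k\mu_0$ has a pole along the hyperplane $\mu_0=h/k$. So the order of $\Psi$ along this hyperplane is $c_{\pm k\mu_0}$, which must then be a positive integer. This holds for every $\tau$. Therefore $\phi_0$ vanishes on the zero set of $\Phi_k(\e(\mu_0))$.

The restriction of $\phi_0$ to $H_j$ is $\psi_j$, by \eqref{Sstar}. Put $\beta_j=\alpha a_j+\beta$. These weights are distinct, so at least one is nonzero. Whenever $\beta_j\neq0$, the Laurent polynomial $\Phi_k(\e(\beta_j))$ has no repeated factors and divides $\psi_j$. The quotient has integer coefficients because $\Phi_k$ is monic. This has two consequences.

First, $\psi_j(0)=1$ gives $\Phi_k(1)=\pm1$. So $k$ is neither $1$ nor a prime power, and $k\geq6$.

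Second, write $\beta_j=g\nu$ with $\nu$ primitive and $g\geq1$. Then $\psi_j$ vanishes on the hyperplane $\nu=1/(gk)$. By \eqref{psi}, some nonzero difference $a_l-a_j$ is an integer multiple of $gk\nu=k\beta_j$.

Fix a norm on the space of weights, and let $\delta>0$ be the diameter of the set of the $a_j$. We have shown that $\|\beta_j\|\leq\delta/6$ for every $j$. If $\|a_j-a_l\|=\delta$, then
\[
\delta\leq|\alpha|\,\delta=\|\beta_j-\beta_l\|\leq\delta/3 .
\]
This contradiction proves the claim.

It follows that every $P_k$, including $P_2=D$, is a polynomial in $t$ alone. For a real equivariant bundle $E$ and even $k$, let $s_k(E)$ be the sum of the $k$-th powers of its formal roots, one root being taken from each pair of opposite roots. Compare Lemma~\ref{eis} with $\log[S]_j$, computed from \eqref{logS}. Since $G_k\not\equiv0$, we obtain
\[
s_k(V)-s_k(TM)=P_k(t)\pmod{u_j^{m_j}}
\]
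for all $j$ and all even $k\geq4$. For $k=2$ this is the definition of $D$.

Restriction to the fixed set is injective, so these identities hold in $H_T^*(M;\C)$. This is the first assertion of (i). Restricting it to a fixed point $y$ shows that $V_y-T_yM$ is independent of $y$. Setting $t=0$ gives $s_k(TM)=Nx^k$. As $H^*(M;\Z)$ is torsion-free, $p(M)=(1+x^2)^N$. \qed

\medskip
In rank at least two, the theorem can be restated as follows.

\begin{thm}
Let a torus of rank at least two act with finite kernel on a cohomology $\C P^n$, and write $p_1(M)=bx^2$. The following are equivalent.
\begin{enumerate}
\item[(1)] $M$ is standard.
\item[(2)] $b>\frac56(n+1)$.
\item[(3)] $\p(v)>\frac56Q(v)$ for some $v\in\R^{r+1}$.
\item[(4)] The class $\ch_T(V\otimes_\R\C)-\ch_T(TM\otimes_\R\C)$ is pulled back from $BT$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) is the case $v=(1,0)$ of (3). Theorem~\ref{main} gives (3)$\Rightarrow$(4)$\Rightarrow$(1).
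\end{proof}

This proves Corollary~\ref{gap} for two-tori.

\begin{proof}[Proof of Corollary~\ref{onepoint}]
Take $v=(a_i(\xi),\xi)$. By \eqref{pj},
\[
\p(v)=\sum_sw_s(\xi)^2,\qquad Q(v)=\sum_{j\neq i}m_jh_j^2 ,
\]
so the first assertion is the implication (3)$\Rightarrow$(1). By \eqref{euler}, $\prod_sw_s(\xi)^2=\prod_{j\neq i}h_j^{2m_j}$. The second assertion now follows from the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lines}]
Call a line \emph{rich} if it contains at least four of the $a_j$. By Lemma~\ref{three}, a line through $a_i$ that is not rich contributes equally to $\sum_sw_s(\xi)^2$ and to $\sum_{j\neq i}m_jh_j^2$. The first assertion follows from Corollary~\ref{onepoint}.

The second of these sums is positive for every $\xi\neq0$, because $Q\geq\p$. If some $a_i$ lay on at most one rich line, we could choose $\xi\neq0$ annihilating its direction, contradicting the first assertion. So every $a_i$ lies on at least two rich lines.

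Take four points on one rich line, and a second rich line through each of them. Each of these four lines contains at least three points off the first line, and any two of them share at most one point. They therefore contain at least $12-6=6$ such points. So there are at least ten fixed components.
\end{proof}

\subsection{$Pin(2)$-actions}
The rank of $T$ entered Theorem~\ref{main} only through the positivity of $\p$. For $Pin(2)$, the Weyl group supplies this positivity.

\begin{proof}[Proof of Corollary~\ref{gap} for $Pin(2)$]
A nice action lifts to $L$; see \cite{De1,De2}. Let $T\subset Pin(2)$ be the identity component, and use the restricted lift.

The classes $x$ and $\p$ come from $Pin(2)$-equivariant cohomology. They are thus invariant under the Weyl involution, which sends $t$ to $-t$. Hence $\p=bx^2+\gamma t^2$ for some integer $\gamma$.

A one-dimensional representation of $Pin(2)$ is trivial on $T$, so $L$ has weight $0$ at the given fixed point. By \eqref{pj}, $\gamma$ is the sum of the squares of the weights at that point, and so $\gamma>0$.

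If $b>\frac56N$, then $\p$ is positive definite on $\R^2$, and alternative (ii) fails at $(x,t)=(1,0)$. By Theorem~\ref{main}, $M$ is standard.
\end{proof}

Every nontrivial $S^3$-action on a cohomology $\C P^{n}$ with $n$ even restricts to a nice $Pin(2)$-action with a fixed point \cite{De2}. So Corollary~\ref{gap} applies to all such actions.

\end{document}
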